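\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On biorthogonal systems with supports of any prescribed finite size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\bb=\omega_1$, then for every integer $N\geq 2$ there is a totally disconnected compact space $K_N$ such that $C(K_N)$ has an uncountable biorthogonal system whose functionals are supported by $N$ points, but no uncountable semibiorthogonal sequence whose functionals are supported by fewer points. Brech and Koszmider forced such spaces for even $N$ and left the odd case open. The power $K_N^{\lfloor N/2\rfloor}$ is hereditarily separable, and we prove in ZFC that this exponent is the largest possible. More generally, we find all finite combinations of the least size of supports in an uncountable biorthogonal system, the least such size in an uncountable semibiorthogonal sequence, and the highest power with countable spread. Under the P-ideal dichotomy the hypothesis $\bb=\omega_1$ is necessary for each $N\geq3$.
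\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A family of pairs $(x_i,x_i^*)\in X\times X^*$ is a biorthogonal system if $x_i^*(x_j)$ is $1$ for $i=j$ and $0$ otherwise. A sequence of such pairs indexed by an ordinal is semibiorthogonal if $x_i^*(x_j)$ is $1$ for $j=i$, zero for $j<i$ and nonnegative for $j>i$. See \cite{HMVZ} for the first notion, and \cite{BV} for the second one and its connection with support sets.

We consider the spaces $C(K)$ for $K$ compact Hausdorff, so the functionals are Radon measures on $K$. A system whose functionals have the form $\delta_x-\delta_y$ is called nice \cite{DJ}. The split interval carries an uncountable nice system \cite{FG}. By a theorem of Todorcevic \cite{Tbio}, under MA$+\neg$CH so does every nonmetrizable totally disconnected compact space. On the other hand, consistently a nonseparable $C(K)$ may have no uncountable semibiorthogonal sequence at all \cite{Krol}. The question which concerns us lies between these extremes: \emph{how many points can be needed to support the functionals of an uncountable biorthogonal system?}

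\begin{definition}
A measure is $n$-supported if it is a linear combination of at most $n$ point masses. For a compact Hausdorff space $K$ we let
\begin{itemize}
\item $\tau(K)$ be the least $n$ such that $C(K)$ has an uncountable biorthogonal system with $n$-supported functionals;
\item $\sigma(K)$ be the least $n$ such that $C(K)$ has an uncountable semibiorthogonal sequence with $n$-supported functionals;
\item $\rho(K)$ be the supremum of those $n\geq0$ for which $K^n$ has no uncountable discrete subspace.
\end{itemize}
The minimum of the empty set is $\infty$.
\end{definition}

Brech and Koszmider \cite[Theorem 1.2]{BK} proved that for each $n>1$ one can force a space with $\sigma(K)=\tau(K)=2n$ and $\rho(K)=n$, whose $n$-th power is hereditarily separable (see also the survey \cite{Ksur}). They left open whether $\tau(K)$ can be an odd number greater than $1$, and they identified an obstacle to their method for three points \cite[Lemma 3.9]{BK}. We obtain all values. In place of forcing we assume that the bounding number $\bb$ is $\omega_1$, which holds for instance under CH.

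\begin{theorem}\label{main}
Assume $\bb=\omega_1$. For every integer $N\geq2$ there is a first countable, totally disconnected compact Hausdorff space $K_N$ such that $C(K_N)$ has an uncountable biorthogonal system with $N$-supported functionals and has no uncountable semibiorthogonal sequence with $(N-1)$-supported functionals.

Moreover, $K_N^{\lfloor N/2\rfloor}$ is hereditarily separable and $K_N^{\lfloor N/2\rfloor+1}$ has an uncountable discrete subspace. For $N\geq3$, all irredundant families in the Banach algebra $C(K_N)$ and in the Boolean algebra $Clop(K_N)$ are countable. In particular, an uncountable biorthogonal system with $3$-supported functionals need not yield an uncountable nice one.
\end{theorem}

Here a family is irredundant if no member belongs to the (closed) subalgebra generated by the others. In fact we can describe all finite values which the three invariants take together.

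\begin{theorem}\label{triples}
Assume $\bb=\omega_1$. For positive integers $M,N,m$ the following are equivalent:
\begin{enumerate}[(a)]
\item $M\leq N$ and $2m\leq N$;
\item there is a compact Hausdorff $K$ with $\sigma(K)=M$, $\tau(K)=N$ and $\rho(K)=m$;
\item there is $K$ as in (b) which is first countable and totally disconnected, and such that $K^m$ is hereditarily separable.
\end{enumerate}
The implication from (b) to (a) holds in ZFC.
\end{theorem}

So the exponent in Theorem \ref{main} is optimal. For $N\geq 3$ the theorem is sharp in two more respects. First, some hypothesis is needed, and under the P-ideal dichotomy it is exactly $\bb=\omega_1$ (Proposition \ref{pid}). Second, the biorthogonal system cannot have size $\omega_2$. Indeed, Hida \cite{Hida}, extending a result of Todorcevic, proved that $w(K)\leq bd(K)\cdot hL(K)^+$, where $bd(K)$ is the supremum of the sizes of nice systems. If $\sigma(K)\geq3$, then $bd(K)$ and $hL(K)$ are countable, so $w(K)\leq\omega_1$.

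Our spaces generalize the unordered split Cantor sets of \cite{BK}, which in turn develop the construction of \cite{Krol}. In the manner of Fedorchuk's resolutions \cite{Fed}, we replace $\omega_1$ points of $2^\omega$ by copies of a compact metrizable space $F$. A semigroup $S$ of self-maps of $F$ prescribes how the copies interact. For even $N$ our semigroup consists of the balanced maps of \cite{BK}. For odd $N\geq5$ it is enough to give the points of $F$ unequal weights. For $N=3$ no finite $F$ can work (Proposition \ref{finite}), and we use a Cantor set with a semigroup of affine contractions.

The paper has five further sections. Section 2 describes the spaces. In Section 3 we show that $\bb=\omega_1$ yields spaces in which the copies of $F$ interact in all allowed ways; this is our substitute for \cite[Theorem 3.8]{BK}. In Section 4 we deduce that $\sigma$, $\tau$ and $\rho$ of such a space can be computed from $F$ and $S$ alone. Section 5 provides the pairs $(F,S)$. Section 6 contains the restrictions on the invariants and the proofs of the two theorems.

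We write $[n]=\{1,\dots,n\}$, and $\mu(g)$ for $\int g\,d\mu$. The image of a measure $\mu$ under a map $\varphi$ is denoted by $\varphi_*\mu$. Statements in \cite{BK} are numbered as in its arXiv version.

\section{Cantor sets split according to a semigroup}

\begin{definition}
A pattern is a pair $(F,S)$, where $F$ is a nonempty compact metrizable space and $S$ is a countable set of continuous maps from $F$ to $F$ which is closed under composition and contains a constant map.
\end{definition}

Fix a pattern. Let $D$ be the set of values of the constant members of $S$, and fix $u_0\in D$. Note that $\varphi[D]\subseteq D$ for every $\varphi\in S$. Given a set $\X=\{x_\xi:\xi<\omega_1\}$ of distinct points of $2^\omega$, put
$$K=(2^\omega\setminus\X)\cup(\X\times F),$$
and let $p:K\to2^\omega$ be the natural projection.

\begin{definition}\label{splitting}
A family of maps $h_\xi:K\to F$, $\xi<\omega_1$, is $(F,S)$-splitting if for each $\xi$:
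\begin{enumerate}
\item $h_\xi(x_\xi,u)=u$ for all $u\in F$;
\item every $x\in2^\omega\setminus\{x_\xi\}$ has a neighbourhood $V$ such that either $h_\xi$ is constant on $p^{-1}[V]$ with value in $D$, or $x=x_\eta$ for some $\eta<\xi$ and $h_\xi=\varphi\circ h_\eta$ on $p^{-1}[V]$ for some $\varphi\in S$.
\end{enumerate}
The set $K$, with the weakest topology making $p$ and all $h_\xi$ continuous, is then called an $(F,S)$-split Cantor set.
\end{definition}

Define $h_{\xi,\eta}:F\to F$ by $h_{\xi,\eta}(u)=h_\xi(x_\eta,u)$. The definition gives
\begin{equation}\label{interaction}
h_{\xi,\xi}=\id,\qquad h_{\xi,\eta}\in S\ \text{ if }\eta\neq\xi,\qquad h_{\xi,\eta}\text{ is constant if }\eta>\xi.
\end{equation}
To treat all fibres of $p$ alike, we define maps $q_x:F\to K$ and $r_x:K\to F$ for $x\in2^\omega$. If $x=x_\xi$, let $q_x(u)=(x,u)$ and $r_x=h_\xi$. If $x\notin\X$, let $q_x\equiv x$ and $r_x\equiv u_0$. These maps are continuous, and $q_x\circ r_x$ is the identity on $p^{-1}[\{x\}]$.

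\begin{proposition}\label{compact}
An $(F,S)$-split Cantor set $K$ is compact, Hausdorff and first countable. It is totally disconnected if $F$ is. If $p(y)=x$, then a neighbourhood base at $y$ is formed by the sets $p^{-1}[V]\cap r_x^{-1}[W]$, where $V$ and $W$ run through neighbourhood bases at $x$ and $r_x(y)$.
\end{proposition}

\begin{proof}
The maps $p$ and $h_\xi$ separate points, so $K$ embeds in $2^\omega\times F^{\omega_1}$. This gives the Hausdorff property and the claim about total disconnectedness.

By Definition \ref{splitting}, for any $x$ and $\xi$ there are a neighbourhood $V$ of $x$ and a continuous $\psi:F\to F$ such that $h_\xi=\psi\circ r_x$ on $p^{-1}[V]$. This gives the description of neighbourhoods, and hence first countability. Finally, given an ultrafilter on $K$, let $x$ be the limit of $p$ and $u$ the limit of $r_x$ along it. By the description of neighbourhoods, the ultrafilter converges to $q_x(u)$.
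\end{proof}

\begin{lemma}\label{approx}
If $g\in C(K)$, $x\in2^\omega$ and $\varepsilon>0$, then $x$ has a basic clopen neighbourhood $V$ such that $|g-g\circ q_x\circ r_x|<\varepsilon$ on $p^{-1}[V]$.
\end{lemma}

\begin{proof}
The set where the inequality fails is compact, and its image under $p$ omits $x$.
\end{proof}

\begin{definition}
Let $\nu$ be a finitely supported measure on $F$ and let $g\in C(F)$. The pair $(\nu,g)$ is semibiorthogonal for $S$ if
$$\nu(g)=1\quad\text{and}\quad \nu(g\circ\varphi)\geq0\ \text{ for all }\varphi\in S,$$
with equality whenever $\varphi\in S$ is constant. It is biorthogonal for $S$ if equality holds for all $\varphi\in S$. A tuple $(u_1,\dots,u_n)\in F^n$ is recurrent if it lies in the closure of $\{(\varphi(u_1),\dots,\varphi(u_n)):\varphi\in S\}$.

Let $\sigma(F,S)$, respectively $\tau(F,S)$, be the least $n$ for which there is a semibiorthogonal, respectively biorthogonal, pair with $\nu$ being $n$-supported. Let $\rho(F,S)$ be the supremum of those $n\geq0$ for which all tuples in $F^n$ are recurrent.
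\end{definition}

\begin{lemma}\label{easy}
If $K$ is an $(F,S)$-split Cantor set, then $\sigma(K)\leq\sigma(F,S)$, $\tau(K)\leq\tau(F,S)$ and $\rho(K)\leq\rho(F,S)$.
\end{lemma}

\begin{proof}
Given a (semi)biorthogonal pair $(\nu,g)$, put $g_\xi=g\circ h_\xi$ and $\nu_\xi=(q_{x_\xi})_*\nu$. Then $\nu_\eta(g_\xi)=\nu(g\circ h_{\xi,\eta})$, so $(g_\xi,\nu_\xi)_{\xi<\omega_1}$ is (semi)biorthogonal by \eqref{interaction}.

If $(u_1,\dots,u_n)$ is not recurrent, choose an open box $\prod_jW_j$ which contains it and none of its images under $S$. Put $y_\xi=((x_\xi,u_j))_{j\in[n]}\in K^n$. By \eqref{interaction}, the open set $\prod_jh_\xi^{-1}[W_j]$ contains $y_\eta$ exactly when $\eta=\xi$.
\end{proof}

\section{The construction from an unbounded family}

Throughout this section we assume $\bb=\omega_1$. The next lemma combines two devices of Todorcevic: the sets $H(\beta)$ from his construction of a strong $S$-space \cite[Chapter 2]{Tpart}, and the square-bracket operation of \cite{Tacta}. We need both to act on the same pairs of ordinals, so we give a full proof.

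\begin{lemma}\label{colouring}
Let $S$ be a nonempty countable set. There are distinct points $x_\xi\in2^\omega$ for $\xi<\omega_1$, sets $H(\beta)\subseteq\beta$, and colours $c(\alpha,\beta)\in S$ for $\alpha<\beta<\omega_1$ such that:
\begin{enumerate}
\item each neighbourhood of $x_\beta$ contains $x_\alpha$ for all but finitely many $\alpha\in H(\beta)$;
\item if $E_\alpha=\{\xi_\alpha^1,\dots,\xi_\alpha^k\}$, $\alpha<\omega_1$, are pairwise disjoint $k$-element subsets of $\omega_1$ and $\varphi_1,\dots,\varphi_k\in S$, then there are $\alpha<\beta$ such that
$$\xi_\alpha^i\in H(\xi_\beta^i)\quad\text{and}\quad c(\xi_\alpha^i,\xi_\beta^i)=\varphi_i\qquad\text{for all }i\in[k].$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence $(z_\xi)_{\xi<\omega_1}$ in $\omega^\omega$ which is increasing and unbounded with respect to eventual domination. Its uncountable subfamilies are also unbounded. Let $x_\xi$ be the image of $z_\xi$ under a fixed continuous injection of $\omega^\omega$ into $2^\omega$.

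Fix injections $e_\beta:\beta\to\omega$ such that $\{e_\beta|\delta:\delta\leq\beta<\omega_1\}$ is countable for each $\delta<\omega_1$. These come from the usual construction of an Aronszajn tree \cite[Chapter II, \S5]{Kunen}. Let $J$ be the countable set of all functions $j:2^l\to S$ with $l\in\omega$, and partition $\omega_1$ into stationary sets $T_j$, $j\in J$.

For $\alpha<\beta$ let $\Delta(\alpha,\beta)$ be the least $n$ with $z_\alpha(n)\neq z_\beta(n)$, and put
\begin{align*}
H(\beta)&=\{\alpha<\beta: e_\beta(\alpha)\leq z_\beta(\Delta(\alpha,\beta))\},\\
[\alpha,\beta]&=\min\big(\{\gamma:\alpha\leq\gamma<\beta,\ e_\beta(\gamma)\leq\Delta(\alpha,\beta)\}\cup\{\beta\}\big).
\end{align*}
If $[\alpha,\beta]\in T_j$ and $j$ has domain $2^l$, let $c(\alpha,\beta)=j(x_\alpha|l)$. Since $e_\beta$ is injective, for each $n$ only finitely many $\alpha\in H(\beta)$ satisfy $\Delta(\alpha,\beta)\leq n$. This proves (1).

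To prove (2), pass to a subsequence such that $\max E_\alpha<\min E_\beta$ for $\alpha<\beta$, and such that for some $l$ and distinct $s_1,\dots,s_k\in2^l$ we have $x_{\xi_\alpha^i}|l=s_i$ for all $\alpha$ and $i$. Choose $j:2^l\to S$ with $j(s_i)=\varphi_i$ for all $i$. For $t=(t_1,\dots,t_k)\in(\omega^{<\omega})^k$ let
$$A_t=\{\alpha: t_i\subseteq z_{\xi_\alpha^i}\text{ for all }i\in[k]\}.$$
There are countably many $t$, so all $\delta$ in some club have the following property for every $t$:
\begin{itemize}
\item if $A_t$ is countable, then $E_\alpha\subseteq\delta$ for all $\alpha\in A_t$;
\item if $A_t$ is uncountable and $\gamma<\delta$, then $E_\alpha\subseteq(\gamma,\delta)$ for some $\alpha\in A_t$.
\end{itemize}
Fix such a $\delta$ in $T_j$.

Choose an uncountable $B\subseteq\omega_1$ such that for $\beta\in B$ we have $\min E_\beta>\delta$ and the functions $e^i=e_{\xi_\beta^i}|(\delta+1)$ do not depend on $\beta$. Put $n_0=\max_ie^i(\delta)$. Shrink $B$ so that the sequences $z_{\xi_\beta^i}|n_0$ do not depend on $\beta\in B$ either.

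The function $\min_iz_{\xi_\beta^i}$ eventually equals $z_{\min E_\beta}$, so these functions, for $\beta\in B$, form an unbounded family. Hence there are $n\in\omega$ and $\beta_m\in B$ such that $\min_iz_{\xi_{\beta_m}^i}(n)\to\infty$ as $m\to\infty$. We may assume that for each $i$ the sequence $(z_{\xi_{\beta_m}^i})_m$ converges in the compact space $(\omega+1)^\omega$ to some $v_i$. Let $n_i$ be least with $v_i(n_i)=\omega$, and put $t_i=v_i|n_i$. Then $n_0\leq n_i\leq n$.

For large $m$ we have $\beta_m\in A_t$, so $A_t$ is uncountable by the choice of $\delta$. Thus there is $\alpha\in A_t$ such that $E_\alpha$ lies below $\delta$ and above the finite set
$$\{\gamma<\delta:e^i(\gamma)\leq n\text{ for some }i\}.$$
Take $\beta=\beta_m$ with $m$ so large that $\beta\in A_t$ and
$$z_{\xi_\beta^i}(n_i)>\max\{z_{\xi_\alpha^i}(n_i),\,e^i(\xi_\alpha^i)\}\qquad\text{for all }i.$$
Then $\alpha<\beta$, $\Delta(\xi_\alpha^i,\xi_\beta^i)=n_i$ and $\xi_\alpha^i\in H(\xi_\beta^i)$. Moreover $e^i(\delta)\leq n_i$, while $e^i(\gamma)>n_i$ whenever $\xi_\alpha^i\leq\gamma<\delta$. So $[\xi_\alpha^i,\xi_\beta^i]=\delta\in T_j$, and $c(\xi_\alpha^i,\xi_\beta^i)=j(s_i)=\varphi_i$.
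\end{proof}

\begin{theorem}\label{generic}
Assume $\bb=\omega_1$. For every pattern $(F,S)$ there is an $(F,S)$-split Cantor set with the following property. Let $\{\xi_\alpha^1,\dots,\xi_\alpha^k\}$, $\alpha<\omega_1$, be pairwise disjoint $k$-element subsets of $\omega_1$, and let $\varphi_1,\dots,\varphi_k\in S$. Then:
\begin{enumerate}[(a)]
\item there are $\alpha<\beta$ such that $h_{\xi_\beta^i,\xi_\alpha^i}=\varphi_i$ for all $i\in[k]$;
\item if all $\varphi_i$ are constant, then there are also such $\alpha,\beta$ with $\alpha>\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x_\xi$, $H$ and $c$ from Lemma \ref{colouring}. For fixed $\beta$, the sets
$$O_d=\{x\in2^\omega:x|d=x_\beta|d,\ x(d)\neq x_\beta(d)\},\qquad d\in\omega,$$
partition $2^\omega\setminus\{x_\beta\}$ into clopen pieces. Each piece contains $x_\alpha$ for only finitely many $\alpha\in H(\beta)$. Choose pairwise disjoint clopen sets $U_{\alpha,\beta}\ni x_\alpha$ for $\alpha\in H(\beta)$, each included in one piece. Their union is relatively clopen in $2^\omega\setminus\{x_\beta\}$. Define by recursion on $\beta$
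$$h_\beta(y)=\begin{cases}
u&\text{if }y=(x_\beta,u),\\
c(\alpha,\beta)(h_\alpha(y))&\text{if }p(y)\in U_{\alpha,\beta}\text{ for some }\alpha\in H(\beta),\\
u_0&\text{otherwise.}
\end{cases}$$

We check Definition \ref{splitting}(2) by induction on $\beta$. Let $x\neq x_\beta$. If $x$ belongs to no $U_{\alpha,\beta}$, then $h_\beta\equiv u_0$ over a neighbourhood of $x$. If $x=x_\alpha$ with $\alpha\in H(\beta)$, take $V=U_{\alpha,\beta}$. If $x\in U_{\alpha,\beta}\setminus\{x_\alpha\}$, take $V\subseteq U_{\alpha,\beta}$ which works for $h_\alpha$. It works for $h_\beta$ too, because $S$ is closed under composition and its members map $D$ into $D$.

For $\alpha\in H(\beta)$ we have $h_{\beta,\alpha}=c(\alpha,\beta)$, so (a) follows from Lemma \ref{colouring}(2).

For (b), discard the countably many $\alpha$ for which the tuple $(x_{\xi_\alpha^i})_{i\in[k]}$ is not a condensation point of the set of all these tuples. Apply Lemma \ref{colouring}(2) to the remaining indices to get $\alpha'<\beta$, and put $U_i=U_{\xi_{\alpha'}^i,\xi_\beta^i}$. On $p^{-1}[U_i]$ the map $h_{\xi_\beta^i}$ is constantly equal to the value of $\varphi_i$. Uncountably many $\alpha$ satisfy $x_{\xi_\alpha^i}\in U_i$ for all $i$, and any such $\alpha>\beta$ is as required.
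\end{proof}

\section{Biorthogonal and semibiorthogonal systems in the split spaces}

In this section $K$ is an $(F,S)$-split Cantor set with the property stated in Theorem \ref{generic}.

We will twice use the following thinning out. Suppose that $t_\alpha^1,\dots,t_\alpha^k$ are distinct points of $2^\omega$ for each $\alpha<\omega_1$. Passing to an uncountable subsequence, we can make each coordinate either constant or injective, and either always or never in $\X$. After a further thinning out there is $I\subseteq[k]$ such that
\begin{enumerate}[(H1)]
\item for $i\in I$ we have $t_\alpha^i=x_{\xi_\alpha^i}$, and the sets $\{\xi_\alpha^i:i\in I\}$ are pairwise disjoint;
\item for $i\notin I$, either $t_\alpha^i$ does not depend on $\alpha$, or $t_\alpha^i\notin\X$ for all $\alpha$.
\end{enumerate}
For $i\notin I$ the map $r_{t_\alpha^i}$ then does not depend on $\alpha$. If $I=\emptyset$, the conclusions of Theorem \ref{generic} hold vacuously.

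\begin{theorem}\label{transfer}
$\sigma(K)=\sigma(F,S)$ and $\tau(K)=\tau(F,S)$.
\end{theorem}

\begin{proof}
Let $(g_\alpha,\nu_\alpha)_{\alpha<\omega_1}$ be a (semi)biorthogonal sequence in $C(K)$ with $n$-supported functionals. By Lemma \ref{easy}, it suffices to find a (semi)biorthogonal pair for $S$ whose measure is $n$-supported.

We may assume that $p$ maps the support of $\nu_\alpha$ onto a $k$-element set $\{t_\alpha^1,\dots,t_\alpha^k\}$, and that (H1) and (H2) hold. Put $g_\alpha^i=g_\alpha\circ q_{t_\alpha^i}\in C(F)$. Let $\nu_\alpha^i$ be the image under $r_{t_\alpha^i}$ of the restriction of $\nu_\alpha$ to the fibre over $t_\alpha^i$. Then
\begin{equation}\label{decomposition}
\nu_\alpha(g)=\sum_{i\in[k]}\nu_\alpha^i(g\circ q_{t_\alpha^i})\qquad\text{for all }g\in C(K).
\end{equation}
For a tuple $\bar\varphi=(\varphi_i)_{i\in I}$ of continuous self-maps of $F$ define
$$L_{\alpha,\beta}(\bar\varphi)=\sum_{i\in I}\nu_\alpha^i(g_\beta^i\circ\varphi_i)+\sum_{i\notin I}\nu_\alpha^i(g_\beta^i).$$

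Write $\nu_\alpha^i=\sum_{l\in[n]}a_\alpha^{i,l}\delta_{u_\alpha^{i,l}}$. The coefficients $a_\alpha^{i,l}$, the points $u_\alpha^{i,l}$ and the functions $g_\alpha^i$ form a point $d_\alpha$ of the separable metrizable space $(\R^n\times F^n\times C(F))^k$. Fix $\gamma$ such that every neighbourhood of $d_\gamma$ contains $d_\alpha$ for uncountably many $\alpha$, and put $L=L_{\gamma,\gamma}$. By \eqref{decomposition}, $L(\id,\dots,\id)=\nu_\gamma(g_\gamma)=1$.

\medskip
\noindent\textbf{Claim.} \emph{For $\bar\varphi\in S^I$ we have $L(\bar\varphi)\geq0$. Equality holds if all $\varphi_i$ are constant, and it always holds if the given sequence is biorthogonal.}

\medskip
\noindent\emph{Proof of the claim.} Let $R=1+\sum_{i,l}|a_\gamma^{i,l}|$ and fix $\varepsilon>0$. The number $L_{\alpha,\beta}(\bar\varphi)$ is a continuous function of $(d_\alpha,d_\beta)$. So there is an uncountable $Z\subseteq\omega_1$ such that
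$$\sum_{i,l}|a_\alpha^{i,l}|\leq R\quad\text{and}\quad|L_{\alpha,\beta}(\bar\varphi)-L(\bar\varphi)|<\varepsilon\qquad\text{for }\alpha,\beta\in Z.$$
By Lemma \ref{approx} we can shrink $Z$ so that, for fixed basic clopen sets $V^i$ and all $\beta\in Z$, we have $t_\beta^i\in V^i$ and $|g_\beta-g_\beta^i\circ r_{t_\beta^i}|<\varepsilon$ on $p^{-1}[V^i]$. Hence
$$\|g_\beta\circ q_{t_\alpha^i}-g_\beta^i\circ r_{t_\beta^i}\circ q_{t_\alpha^i}\|\leq\varepsilon\qquad\text{for }\alpha,\beta\in Z.$$
If $i\in I$, then $r_{t_\beta^i}\circ q_{t_\alpha^i}=h_{\xi_\beta^i,\xi_\alpha^i}$. If $i\notin I$, then by (H2) either $r_{t_\beta^i}\circ q_{t_\alpha^i}=\id$ or $g_\beta^i$ is constant; in both cases $g_\beta^i\circ r_{t_\beta^i}\circ q_{t_\alpha^i}=g_\beta^i$. Therefore, whenever $\alpha,\beta\in Z$ satisfy $h_{\xi_\beta^i,\xi_\alpha^i}=\varphi_i$ for all $i\in I$, formula \eqref{decomposition} gives
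$$|\nu_\alpha(g_\beta)-L(\bar\varphi)|\leq(R+1)\varepsilon.$$
Theorem \ref{generic}(a) provides such $\alpha<\beta$. For them $\nu_\alpha(g_\beta)\geq0$, with equality in the biorthogonal case. If all $\varphi_i$ are constant, Theorem \ref{generic}(b) provides such $\alpha>\beta$, and for them $\nu_\alpha(g_\beta)=0$. As $\varepsilon$ was arbitrary, the claim follows.

\medskip
Let $\theta\in S$ be the constant map with value $u_0$. Put $\nu^i=\nu_\gamma^i$ and $g^i=g_\gamma^i-g_\gamma^i(u_0)$. Subtracting $L(\theta,\dots,\theta)=0$ we obtain
$$L(\bar\varphi)=\sum_{i\in I}\nu^i(g^i\circ\varphi_i)$$
for every tuple $\bar\varphi$ of continuous maps. Taking identities, we find $i\in I$ with $\nu^i(g^i)>0$. Now apply the claim to the tuples having an arbitrary $\varphi\in S$ in place $i$ and $\theta$ elsewhere. It shows that $(\nu^i,g^i/\nu^i(g^i))$ is the required pair.
\end{proof}

\begin{theorem}\label{powers}
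If $1\leq n\leq\rho(F,S)$ is finite, then $K^n$ is hereditarily separable. Consequently $\rho(K)=\rho(F,S)$.
\end{theorem}

\begin{proof}
Otherwise $K^n$ contains a left-separated sequence (see \cite{Roitman}): points $y_\alpha=(y_\alpha^j)_{j\in[n]}$ with neighbourhoods $U_\alpha$, for $\alpha<\omega_1$, such that $y_\alpha\notin U_\beta$ for $\alpha<\beta$. After thinning out we have $p(y_\alpha^j)=t_\alpha^{i(j)}$, where $i(\cdot):[n]\to[k]$ is a fixed surjection and the distinct points $t_\alpha^1,\dots,t_\alpha^k$ satisfy (H1) and (H2). By Proposition \ref{compact} we may also assume that
$$U_\alpha=\prod_{j\in[n]}\Big(p^{-1}[V^j]\cap r_{t_\alpha^{i(j)}}^{-1}[W^j]\Big)$$
with open sets $V^j$ and $W^j$ independent of $\alpha$. Put $u_\alpha^j=r_{t_\alpha^{i(j)}}(y_\alpha^j)\in W^j$.

All tuples of length at most $n$ are recurrent. So for each $i\in I$ and each $\alpha$ there is $\varphi_i\in S$ with $\varphi_i(u_\alpha^j)\in W^j$ whenever $i(j)=i$. Since $S$ is countable, we may assume that $\varphi_i$ does not depend on $\alpha$. Take $\alpha<\beta$ as in Theorem \ref{generic}(a). Then $p(y_\alpha^j)\in V^j$, and $r_{t_\beta^{i(j)}}(y_\alpha^j)$ equals $\varphi_{i(j)}(u_\alpha^j)$ if $i(j)\in I$ and $u_\alpha^j$ otherwise. Thus $y_\alpha\in U_\beta$, a contradiction.

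The last assertion now follows from Lemma \ref{easy}.
\end{proof}

\section{The choice of a pattern}

No additional axioms are used in this section. Observe that if $D$ is dense in $F$ and $(\nu,g)$ is semibiorthogonal for $S$, then
\begin{equation}\label{mass}
\nu(F)=0\quad\text{and}\quad g\text{ is not constant.}
\end{equation}
Indeed, $\nu(F)g(u)=0$ for all $u\in D$, while $\nu(g)=1$.

\begin{lemma}\label{notthree}
If $N\geq2$ and $N\neq3$, then there is a pattern with $F=[N]$, $\sigma(F,S)=\tau(F,S)=N$ and $\rho(F,S)\geq\lfloor N/2\rfloor$.
\end{lemma}

\begin{proof}
Put $n=\lfloor N/2\rfloor$ and define a measure $\mu$ on $F$ as follows. If $N=2n$, give mass $1$ to $n$ points and mass $-1$ to the other $n$ points. If $N=2n+1$, give mass $1$ to $n+1$ points, mass $-1$ to $n-1$ points, and mass $-2$ to the remaining point $w$. Call the points of mass $1$ positive and the points of mass $-1$ negative. Both kinds occur because $N\neq3$. Let
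$$S=\{\varphi\in F^F:\varphi_*\mu=0\}.$$
This set is closed under composition and contains all constant maps. If $u$ is positive, then $(\mu,\chi_{\{u\}})$ is biorthogonal for $S$, so $\tau(F,S)\leq N$.

Let $(\nu,g)$ be semibiorthogonal for $S$. By \eqref{mass}, $\nu(F)=0$ and $g(a)\neq g(b)$ for some $a,b$. Suppose that $\mu(B)=0$. The map equal to $a$ on $B$ and to $b$ off $B$ belongs to $S$, and so does the map with $a$ and $b$ exchanged. Hence $\pm\nu(B)(g(a)-g(b))\geq0$, that is, $\nu(B)=0$. Applying this to the sets consisting of one positive and one negative point, we see that $\nu$ agrees with a multiple of $\mu$ on all positive and negative points. Since $\nu(F)=\mu(F)=0$, it equals that multiple. As $\nu\neq0$, its support has $N$ points. So $\sigma(F,S)\geq N$.

Finally, let $E\subseteq F$ have $n$ points. It suffices to partition $F$ into sets of $\mu$-measure zero, each meeting $E$ in exactly one point, because the map collapsing each set to this point belongs to $S$ and fixes $E$ pointwise.

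For $N=2n$, there are as many positive points in $E$ as negative points outside $E$, and vice versa. So we can use pairs. For $N=2n+1$, we first choose a triple consisting of $w$ and two positive points which meets $E$ exactly once. If $w\in E$, this is possible because at least two positive points lie outside $E$. If $w\notin E$, it is possible because there is a positive point in $E$ and another outside $E$. The remaining $2n-2$ points are paired as in the even case.
\end{proof}

For three points we use the second difference. It annihilates affine functions, and a piecewise affine function becomes affine after composition with an affine map whose range avoids its corner.

\begin{lemma}\label{three}
There is a pattern with $F=2^\omega$, $\sigma(F,S)=\tau(F,S)=3$ and $\rho(F,S)\geq1$.
\end{lemma}

\begin{proof}
Let $\pi:F\to[0,1]$ be given by $\pi(u)=\sum_ju(j)2^{-j-1}$, and order $F$ lexicographically. A dyadic rational $t\in(0,1)$ has two preimages $t^-<t^+$. Denote the preimages of $0$ and $1$ by $0^+$ and $1^-$. Every other $t\in[0,1]$ has one preimage, which we identify with $t$.

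Let $\mathcal A$ be the set of maps
$$A(t)=\pm2^{-k}t+d,\qquad k\geq1,\ d\in\Z[1/2],$$
which send $[0,1]$ into $[0,1]\setminus\{1/3\}$. Both $A$ and its inverse preserve the dyadic rationals. So $A$ lifts to a map $\hat A:F\to F$, where $\hat A(t)=A(t)$ for nondyadic $t$, and $\hat A(t^\pm)$ is $A(t)^\pm$ if $A$ increases and $A(t)^\mp$ if $A$ decreases. This is a monotone bijection onto a closed interval of $F$, hence it is continuous. We have $\pi\circ\hat A=A\circ\pi$, and lifting respects composition.

Let $S$ consist of the maps $\hat A$ for $A\in\mathcal A$ and of the constant maps with values $u$ such that $\pi(u)$ is dyadic. Then $(F,S)$ is a pattern. The set $D$ is dense, so $\rho(F,S)\geq1$.

Put
$$\mu=\delta_{0^+}+\delta_{1^-}-2\delta_{(1/2)^+},\qquad f=\tfrac32\,\big|\pi-\tfrac13\big|.$$
Then $\mu(f)=\frac32(\frac13+\frac23-\frac13)=1$. For $\varphi\in S$ the function $f\circ\varphi$ is an affine function of $\pi$, so $\mu(f\circ\varphi)=0$. Thus $\tau(F,S)\leq3$.

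Suppose now that $(\nu,g)$ is semibiorthogonal for $S$ and $\nu$ is $2$-supported. By \eqref{mass}, $g$ is not constant and $\nu$ is a positive multiple of $\delta_a-\delta_b$ for some $a\neq b$. Hence
\begin{equation}\label{monotone}
g(a)>g(b)\quad\text{and}\quad g(\hat A(a))\geq g(\hat A(b))\ \text{ for all }A\in\mathcal A.
\end{equation}

\emph{Case 1: $\pi(a)=\pi(b)$.} Then $\{a,b\}=\{t^-,t^+\}$ for a dyadic $t\in(0,1)$. For large $k$ the map $A(s)=t-2^{-k}(s-t)$ belongs to $\mathcal A$. Its lift exchanges $a$ and $b$, contrary to \eqref{monotone}.

\emph{Case 2: $\lambda=|\pi(a)-\pi(b)|>0$.} Let $J$ be either $(0,1/3)$ or $(1/3,1)$. Suppose that $k\geq1$, that $s,s'\in J$ are nondyadic and at distance greater than $2^{-k}$ from the endpoints of $J$, and that $|s-s'|=2^{-k}\lambda$. The affine map sending $\pi(a)$ to $s$ and $\pi(b)$ to $s'$ has slope $\pm2^{-k}$ and sends $[0,1]$ into $J$. Approximating its constant term by dyadic rationals, we get $A_m\in\mathcal A$ with $A_m(\pi(a))\to s$ and $A_m(\pi(b))\to s'$. Since $s$ and $s'$ have unique preimages, $\hat A_m(a)\to s$ and $\hat A_m(b)\to s'$ in $F$. So $g(s)\geq g(s')$ by \eqref{monotone}, and by symmetry $g(s)=g(s')$.

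Fix $s\in J$ outside the countable set $\Z[1/2]+\lambda\Z[1/2]$. Any point $s'=s+d\lambda\in J$ with $d\in\Z[1/2]$ is reached from $s$ through nondyadic points in equal steps of length $2^{-k}\lambda$, with $k$ as large as we wish. Hence $g(s')=g(s)$. These points $s'$ are dense in $\pi^{-1}[J]$, so $g$ is constant on $\pi^{-1}[J]$. The closures of the two sets $\pi^{-1}[J]$ cover $F$, and both contain the unique preimage of $1/3$. So $g$ is constant, a contradiction.

This proves that $\sigma(F,S)\geq3$.
\end{proof}

The next fact is not needed for the main theorems, but it explains the infinite fibre in Lemma \ref{three}. It may be compared with \cite[Lemma 3.9]{BK}.

\begin{proposition}\label{finite}
If $F$ is finite and $\tau(F,S)\leq3$, then $\sigma(F,S)\leq2$.
\end{proposition}

\begin{proof}
Suppose that $\sigma(F,S)\geq3$. Then $D=F$, since $(\delta_u,\chi_{\{u\}})$ is semibiorthogonal for any $u\notin D$. Let $(\nu,g)$ be biorthogonal with $\nu$ being $3$-supported. Its support has exactly three points, so by \eqref{mass} it is a multiple of $\delta_z-\lambda\delta_x-(1-\lambda)\delta_y$ with $0<\lambda<1$.

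For each $\varphi\in S$ draw arrows from $\varphi(z)$ to $\varphi(x)$ and to $\varphi(y)$. Let $B$ consist of $x$ and all points reachable from it by a directed path. If $z\notin B$, then $(\delta_x-\delta_z,\chi_B)$ is semibiorthogonal, which is impossible. So $z$ is reachable from $x$, and likewise from $y$. Members of $S$ map arrows to arrows, so every arrow lies on a cycle. Thus reachability is an equivalence relation, and $x,y,z$ belong to the class $B$.

Since $g(\varphi(z))=\lambda g(\varphi(x))+(1-\lambda)g(\varphi(y))$, no arrow leaves the set where $g|B$ attains its maximum. Hence $g$ is constant on $B$, and $\nu(g)=0$, a contradiction.
\end{proof}

The last two lemmas let us adjust the three invariants separately.

\begin{lemma}\label{auxiliary}
For all positive integers $M$ and $m$ there are patterns with totally disconnected $F$ for which $(\sigma,\tau,\rho)$ equals $(M,\infty,\infty)$ and $(\infty,\infty,m)$, respectively.
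\end{lemma}

\begin{proof}
If $\id\in S$, then there are no biorthogonal pairs and all tuples are recurrent. Adding $\id$ to $S$ does not change the semibiorthogonal pairs. So for $M\geq2$ we add $\id$ to the pattern from Lemma \ref{notthree} or \ref{three} with $N=M$. For $M=1$ we take $F=\{0,1\}$ and let $S$ consist of $\id$ and the constant $0$; the pair $(\delta_1,\chi_{\{1\}})$ is then semibiorthogonal.

For the second pattern let $F=[m+2]$, and let $S$ consist of the maps whose range does not include $[m+1]$. Every $m$-tuple is fixed by a retraction onto the set of its entries, while $(1,\dots,m+1)$ is not recurrent. So $\rho(F,S)=m$. Suppose that $(\nu,g)$ is semibiorthogonal. By \eqref{mass}, $\nu(F)=0$ and $g(a)\neq g(m+2)$ for some $a$. All maps into $\{a,m+2\}$ belong to $S$. As in Lemma \ref{notthree}, we get $\nu(B)=0$ for every $B\subseteq F$, a contradiction.
\end{proof}

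\begin{lemma}\label{sum}
Given patterns $(F_1,S_1)$ and $(F_2,S_2)$, there is a pattern on the disjoint union $F$ of $F_1$ and $F_2$ for which each of $\sigma,\tau,\rho$ is the minimum of its values for the two given patterns.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of values of the constant members of $S_i$, and fix $c_i\in D_i$. Let $S$ consist of the maps $\varphi:F\to F$ such that for $i=1,2$ the restriction $\varphi|F_i$ either belongs to $S_i$ or is constant with value in $D_1\cup D_2$. This is a pattern with $D=D_1\cup D_2$. A tuple is recurrent for $S$ if and only if its parts in $F_1$ and in $F_2$ are recurrent for $S_1$ and $S_2$. This settles the case of $\rho$.

A (semi)biorthogonal pair $(\nu,g)$ for $S_i$ becomes one for $S$ if we extend $g$ to $F$ by the constant value $g(c_i)$. Conversely, let $(\nu,g)$ be (semi)biorthogonal for $S$. For $c,c'\in D$ we have
$$\nu(F_1)g(c)+\nu(F_2)g(c')\geq0.$$
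The sum of the left-hand sides for $(c,c')$ and $(c',c)$ is $\nu(F)g(c)+\nu(F)g(c')=0$, so equality always holds. Put $\nu_i=\nu|F_i$ and $g_i=g|F_i-g(c_i)$. For any continuous $\varphi_i:F_i\to F_i$ it follows that
$$\nu(g\circ(\varphi_1\cup\varphi_2))=\nu_1(g_1\circ\varphi_1)+\nu_2(g_2\circ\varphi_2).$$
Taking identities, we may assume that $\nu_1(g_1)>0$. Taking $\varphi_1\in S_1$ and $\varphi_2\equiv c_2$, and using the equality above when $\varphi_1$ is constant, we see that $(\nu_1,g_1/\nu_1(g_1))$ is (semi)biorthogonal for $S_1$.
\end{proof}

\section{Restrictions, and the proofs of the main results}

The following proposition holds in ZFC for all compact Hausdorff spaces.

\begin{proposition}\label{bound}
Let $1\leq k\leq N$. Suppose that $\tau(K)\leq N$ and that $K^k$ has no uncountable discrete subspace. Then $k<N$ and $\tau(K)\leq2(N-k)$. Consequently, $2\rho(K)\leq\tau(K)$.
\end{proposition}

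\begin{proof}
Let $(f_\alpha,\mu_\alpha)_{\alpha<\omega_1}$ be biorthogonal, where $\mu_\alpha=\sum_{i\in[N]}a_\alpha^i\delta_{y_\alpha^i}$. Put
$$z_\alpha=(a_\alpha^1,\dots,a_\alpha^N,y_\alpha^1,\dots,y_\alpha^k)\in\R^N\times K^k.$$
Since $\R^N$ has a countable base, this product has no uncountable discrete subspace. Consider those $\alpha$ for which some neighbourhood of $z_\alpha$ contains $z_\beta$ for only finitely many $\beta$. The corresponding points form a discrete subspace, and each of them is repeated finitely often. So there are only countably many such $\alpha$.

For any other $\alpha$ there is a nonprincipal ultrafilter on $\omega_1$ along which $z_\beta$ converges to $z_\alpha$. Let $w_\alpha^i$ be the limit of $y_\beta^i$ along it, so that $w_\alpha^i=y_\alpha^i$ for $i\leq k$. The measure $\nu_\alpha=\sum_ia_\alpha^i\delta_{w_\alpha^i}$ is the weak$^*$ limit of the $\mu_\beta$ along this ultrafilter, so it vanishes on every $f_\gamma$. Therefore the measures
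$$\mu_\alpha-\nu_\alpha=\sum_{k<i\leq N}a_\alpha^i\big(\delta_{y_\alpha^i}-\delta_{w_\alpha^i}\big)$$
form a biorthogonal system with the corresponding $f_\alpha$. They are nonzero and $2(N-k)$-supported.

For the last assertion, let $N=\tau(K)$ be finite and $k=\lfloor N/2\rfloor+1$. Then $2(N-k)<N$, so $K^k$ must have an uncountable discrete subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K_N$ be the space given by Theorem \ref{generic} for the pattern from Lemma \ref{notthree} or \ref{three}. It is compact, first countable and totally disconnected by Proposition \ref{compact}. By Theorem \ref{transfer}, $\sigma(K_N)=\tau(K_N)=N$. The statements about powers follow from Theorem \ref{powers} and Proposition \ref{bound}.

By the Stone--Weierstrass theorem, each member of an irredundant family in $C(K_N)$ either separates two points which no other member separates, or is nonzero at a point where all other members vanish. For an irredundant family of clopen sets the first alternative holds. So an uncountable irredundant family would give $\tau(K_N)\leq2$.
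\end{proof}

\begin{proof}[Proof of Theorem \ref{triples}]
Clearly (c) implies (b). The inequality $\sigma(K)\leq\tau(K)$ and Proposition \ref{bound} show that (b) implies (a).

Assume (a), so that $N\geq2$. Use Lemma \ref{sum} twice to combine the pattern from Lemma \ref{notthree} or \ref{three} with the two patterns from Lemma \ref{auxiliary}. The resulting pattern has a totally disconnected $F$ and $(\sigma,\tau,\rho)=(M,N,m)$. Now (c) follows from Proposition \ref{compact} and Theorems \ref{generic}, \ref{transfer} and \ref{powers}.
\end{proof}

It remains to discuss the hypothesis. An ideal $\mathcal I$ of countable subsets of a set $Y$, containing all finite sets, is a P-ideal if any countably many of its members are included modulo finite sets in a single member. The P-ideal dichotomy PID \cite{Tpid} says that for such an ideal, either some uncountable subset of $Y$ has all its countable subsets in $\mathcal I$, or $Y$ is a countable union of sets with no infinite subset in $\mathcal I$. It follows from PFA and is also consistent with CH. The argument below adapts the method of \cite{Tbio}.

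\begin{proposition}\label{pid}
Assume PID and let $N\geq3$. There is a compact Hausdorff space with $\sigma(K)=\tau(K)=N$ if and only if $\bb=\omega_1$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, it suffices to assume $\bb>\omega_1$ and to show that $\sigma(K)\leq2$ for every nonmetrizable $K$. If $K$ is not hereditarily Lindel\"of, then a right-separated sequence and Urysohn's lemma give $\sigma(K)=1$. So we may assume that $K$ is hereditarily Lindel\"of, and hence first countable.

Choose recursively, for $\alpha<\omega_1$, distinct points $a_\alpha,b_\alpha$ not separated by any $g_\beta$ with $\beta<\alpha$, and a continuous $g_\alpha:K\to[0,1]$ with $g_\alpha(a_\alpha)=1$ and $g_\alpha(b_\alpha)=0$. Put $d_\beta(\alpha)=|g_\beta(a_\alpha)-g_\beta(b_\alpha)|$. Let $\mathcal I$ consist of the countable sets $X\subseteq\omega_1$ such that $\sum_{\alpha\in X}d_\beta(\alpha)<\infty$ for all $\beta$.

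This is a P-ideal. Indeed, let $X_n\in\mathcal I$ be enumerated sets. For each $\beta$ choose $\psi_\beta\in\omega^\omega$ such that deleting the first $\psi_\beta(n)$ elements of $X_n$ leaves a $d_\beta$-sum below $2^{-n}$. Let $\psi$ eventually dominate all $\psi_\beta$. The union of the sets $X_n$ with their first $\psi(n)$ elements deleted belongs to $\mathcal I$.

Every uncountable $Z\subseteq\omega_1$ has an infinite subset in $\mathcal I$. To see this, let $(a,b)$ be a complete accumulation point of $((a_\alpha,b_\alpha))_{\alpha\in Z}$. No $g_\beta$ separates $a$ from $b$. Choose distinct $\alpha_n\in Z$ with $(a_{\alpha_n},b_{\alpha_n})\to(a,b)$, so that $d_\beta(\alpha_n)\to0$ for each $\beta$. Since $\bb>\omega_1$, there is a subsequence with $d_\beta(\alpha_{n_j})<2^{-j}$ for each $\beta$ and all large $j$.

By PID there is an uncountable $Z$ with $\sum_{\alpha\in Z}d_\beta(\alpha)<\infty$ for all $\beta$. Choose finite sets $E_\beta$ with $\sum_{\alpha\in Z\setminus E_\beta}d_\beta(\alpha)<1/2$. By the free set theorem for finite set mappings, we can shrink $Z$ so that $\alpha\notin E_\beta$ for distinct $\alpha,\beta\in Z$.

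For $\beta\in Z$ let $G_\beta$ be the union of the open intervals between $g_\beta(a_\alpha)$ and $g_\beta(b_\alpha)$ over all $\alpha\in Z\setminus\{\beta\}$. Its Lebesgue measure $|G_\beta|$ is less than $1/2$. Put
$$\theta_\beta(t)=\frac{|[0,t]\setminus G_\beta|}{|[0,1]\setminus G_\beta|}.$$
Then $(\theta_\beta\circ g_\beta,\ \delta_{a_\beta}-\delta_{b_\beta})_{\beta\in Z}$ is an uncountable nice biorthogonal system.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
J.~M. Borwein and J.~D. Vanderwerff, \emph{Banach spaces that admit support sets}, Proc. Amer. Math. Soc. \textbf{124} (1996), 751--755.

\bibitem{BK}
C.~Brech and P.~Koszmider, \emph{On biorthogonal systems whose functionals are finitely supported}, Fund. Math. \textbf{213} (2011), 43--66; arXiv:1005.3532.

\bibitem{DJ}
M.~D\v{z}amonja and I.~Juh\'asz, \emph{CH, a problem of Rolewicz and bidiscrete systems}, Topology Appl. \textbf{158} (2011), 2485--2494.

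\bibitem{Fed}
V.~V. Fedorchuk, \emph{Bicompacta with noncoinciding dimensionalities}, Dokl. Akad. Nauk SSSR \textbf{182} (1968), 275--277.

\bibitem{FG}
C.~Finet and G.~Godefroy, \emph{Biorthogonal systems and big quotient spaces}, Contemp. Math. \textbf{85} (1989), 87--110.

\bibitem{HMVZ}
P.~H\'ajek, V.~Montesinos Santaluc\'{\i}a, J.~Vanderwerff and V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, New York, 2008.

\bibitem{Hida}
C.~S. Hida, \emph{Two cardinal inequalities about bidiscrete systems}, arXiv:1605.03708.

\bibitem{Krol}
P.~Koszmider, \emph{On a problem of Rolewicz about Banach spaces that admit support sets}, J. Funct. Anal. \textbf{257} (2009), 2723--2741.

\bibitem{Ksur}
P.~Koszmider, \emph{Some topological invariants and biorthogonal systems in Banach spaces}, Extracta Math. \textbf{26} (2011), 271--294.

\bibitem{Kunen}
K.~Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

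\bibitem{Roitman}
J.~Roitman, \emph{Basic $S$ and $L$}, Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, pp.~295--326.

\bibitem{Tacta}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{Tpart}
S.~Todorcevic, \emph{Partition problems in topology}, Contemp. Math., vol.~84, Amer. Math. Soc., Providence, RI, 1989.

\bibitem{Tpid}
S.~Todorcevic, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. \textbf{166} (2000), 251--267.

\bibitem{Tbio}
S.~Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category methods}, Math. Ann. \textbf{335} (2006), 687--715.

\end{thebibliography}

\end{document}
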